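\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{tabl}[equation]{Table}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\O{{\mathcal O}}
\def\q{{\mathfrak q}}
\def\Rb{{\overline R}}
\def\Rt{{\widetilde R}}
\def\At{{\widetilde A}}
\def\Zt{{\widetilde Z}}
\def\eps{\epsilon}
\def\Hom{\operatorname{Hom}}
\def\im{\operatorname{im}}
\def\step#1{\medskip\noindent{\bf Step #1}.}

\begin{document}
\title[The toral class of $(\Z/p^e)^n$]{The Conner--Floyd problem for $(\Z/p^e)^n$ and Morava $E$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toral class, Conner--Floyd conjecture, lens space, formal group}
\thanks{2020 {\it Mathematics Subject Classification}: 55N22, 14L05, 57R85.}
\maketitle

\begin{abstract}
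We determine the annihilator of the bottom class in the $n$-fold tensor power of the height-$n$ Morava $E$-homology of $B\Z/p^e$, for all $p$, $e$, and $n$. Its colength is the number of subgroups of $(\Z/p^{e-1})^n$. For $n<2p$, this gives the length of the $I_n$-primary component of the annihilator of the toral class in $BP_*(B(\Z/p^e)^n)$. The proof rests on a triangular reduction of the relations obtained by dividing by Euler classes.
\end{abstract}

\section{Main Theorems}\label{sec1}
Let $G=\Z/p^{e_1}\times\cdots\times\Z/p^{e_n}$ with $p$ prime and all $e_a\ge1$. The toral class $\tau\in BP_n(BG)$ is represented by the $n$-torus, with each factor of $G$ rotating one circle. The problem of finding its annihilator goes back to the work of Conner and Floyd \cite{CF} on fixed points. They conjectured that for $G=(\Z/p)^n$ the answer is, in current notation, $I_n=(p,v_1,\ldots,v_{n-1})$. This was proved by Ravenel and Wilson \cite{RW} and again by Mitchell \cite{Mi}. It underlies the calculation of $BP_*(B(\Z/p)^n)$ in \cite{JW}.

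For groups that are not elementary, the published work concerns $n=2$. Nakos \cite{Na} treated $\Z/p^k\times\Z/p$ and $(\Z/p^2)^2$. In connective $K$-theory, Z\'arate \cite{Za} treated $\Z/p^2\times\Z/p^k$. Gonz\'alez, Velasco, and Wilson \cite{GVW} found annihilating elements for $\Z/2^k\times\Z/2^e$, and Davis \cite{Da} proved that for $(\Z/2^e)^2$ these generate the annihilator. We know of no earlier result on the size of the annihilator for $(\Z/p^e)^n$ with $e\ge2$ and $n\ge3$.

Write $[p^e](x)=\sum c_jx^{j+1}$ for the $p^e$-series of $BP$. The module $\widetilde{BP}_*(B\Z/p^e)$ has generators $z_i$, $i\ge0$, of grading $2i+1$, and relations
\begin{equation}\label{reln}\sum_{j=0}^ic_jz_{i-j},\quad i\ge0.\end{equation}
Let $T_G$ be the tensor product over $BP_*$ of these modules for $e=e_1,\ldots,e_n$. It is generated by classes $z_I=z_{i_1}\otimes\cdots\otimes z_{i_n}$. The bottom one maps to the toral class, and we call it $\tau$ as well. Let
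$$E=\Z_p[[v_1,\ldots,v_{n-1}]]\quad\text{and}\quad M_G=E\otimes_{BP_*}T_G,$$
where $v_n\mapsto1$ and $v_j\mapsto0$ for $j>n$. Thus $E$ is the coefficient ring of a Morava $E$-theory of height $n$, with the grading suppressed. Let $J_G\subset E$ be the annihilator of $\tau\in M_G$.

We call $G$ {\it balanced} if $|e_a-e_b|\le1$ for all $a$ and $b$. This includes every $(\Z/p^e)^n$ and every group of exponent $p^2$. Throughout, $\sigma(G)$ is the number of subgroups of $pG$.

\begin{thm}\label{main} For every $G$, the ring $E/J_G$ has order at most $p^{\sigma(G)}$. If $G$ is balanced, its order is exactly $p^{\sigma(G)}$.\end{thm}

We also identify the ideal and the structure of $M_G$. Let $A$ be the character group of $G$, and let
$$R=E^0(BG)=E[[x_1,\ldots,x_n]]/([p^{e_1}](x_1),\ldots,[p^{e_n}](x_n)).$$
Let $\delta\in R$ be the product of the Euler classes of the characters in $A\smallsetminus pA$, and let $d=|A\smallsetminus pA|$. We write $(x)$ for $(x_1,\ldots,x_n)$.

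\begin{thm}\label{struc} Suppose $G$ is balanced.
\begin{enumerate}
\item[a.] An element $u\in E$ lies in $J_G$ if and only if $u\delta\in(x)^{d+1}$ in $R$.
\item[b.] Let $M^{(j)}\subset M_G$ be spanned by the $z_I$ with $|I|\le j$. Then $M^{(j)}/M^{(j-1)}$ is a free $E/J_G$-module on the $z_I$ with $|I|=j$.
\end{enumerate}\end{thm}

These theorems have the following consequence for bordism.

\begin{cor}\label{BPcor} If $G$ is balanced, the localization at $I_n$ of the submodule $BP_*\tau\subset T_G$ has length $\sigma(G)$. If also $n<2p$, the same is true of $BP_*\tau\subset BP_*(BG)$.\end{cor}

The first new case is $G=(\Z/p^2)^3$, where the length is $2p^2+2p+4$ at every prime. Table \ref{vals} lists some values for $p=2$. Its first column is the algebraic form of the Conner--Floyd conjecture. Its first row agrees with the colength $\sum_{k=1}^e(3\cdot2^{k-1}-2)$ of the $ku$-annihilator in \cite{Da}.

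\begin{tabl}\label{vals} Values of $\sigma((\Z/2^e)^n)$.
$$\begin{array}{c|rrrr}
&e=1&e=2&e=3&e=4\\ \hline
n=2&1&5&15&37\\
n=3&1&16&129&802\\
n=4&1&67&1983&43339
\end{array}$$
\end{tabl}

Our results fall short of the full problem in three respects. We do not decide whether $BP_*\tau$ contains $v_n$-torsion. We do not prove equality in Theorem \ref{main} for unbalanced groups. For $n\ge2p$ we do not prove that $T_G$ injects into $BP_*(BG)$.

The method comes from \cite{Da}. Davis brings the presentation of the tensor product to triangular form by subtracting rows and dividing by powers of $x(1+x)$. That polynomial is the dehomogenized leading form of the product of the three Euler classes of $(\Z/2)^2$. We make all such divisions at once, and use torsion points of the formal group to find a triangular form for the result. The use of torsion points to study $E^0(BG)$ is due to Hopkins, Kuhn, and Ravenel \cite{HKR}, and its combination with local cohomology to Greenlees and Strickland \cite{GS}.

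Section \ref{descsec} describes the ring produced by the divisions, and Section \ref{mainsec} deduces Theorems \ref{main} and \ref{struc} from that description. Sections \ref{sizesec} and \ref{freesec} prove the description. Corollary \ref{BPcor} is proved in Section \ref{BPsec}.

\section{Description of $\Rb$}\label{descsec}
Let $F$ be the formal group law over $E$, and $\Gamma$ its reduction over $\F_p$. Let $\Omega$ be an algebraic closure of the fraction field of $E$. The torsion points of $F$ over $\Omega$ form a group $\T\cong(\Q_p/\Z_p)^n$. We write $x(t)\in\Omega$ for the coordinate of $t\in\T$, and $o(t)$ for $\log_p$ of the order of $t$. For a finite subset $L\subset\T$, put
$$f_L(y)=\prod_{t\in L}(y-x(t)).$$
Then $[p^j](y)$ is a unit multiple of $f_{\T[p^j]}(y)$, and $x(t)-x(t')$ is a unit multiple of $x(t-t')$.

We use two standard facts; see \cite{Dr}, \cite{LT}, and \cite{St}.
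\begin{enumerate}
\item[F1.] If $Q<\T$ is finite of rank $n$, the ring $E[x(t):t\in Q]$ is regular local, and finite and free over $E$. Its residue field is $\F_p$, and its maximal ideal is generated by the coordinates of any $n$ generators of $Q$. The Galois group of $\Omega$ is transitive on the injections $Q\to\T$.
\item[F2.] Let $B$ be a complete Noetherian local ring with residue field $\F_p$. Let $W$ be a finite free subgroup scheme of order $p^i$ in a deformation of $\Gamma$ over $B$. Then the quotient by $W$ may be taken to be $j_*F$ for a local homomorphism $j:E\to B$, with quotient map reducing to $y^{p^i}$. A homomorphism between deformations of $\Gamma$ over $B$ is determined by its reduction.
\end{enumerate}
We write $D_N$ for the ring in F1 when $Q=\T[p^N]$.

If $S$ is a ring of functions on a finite set and $U$ is a subset, $S|_U$ denotes the ring of restrictions to $U$. The ring $R$ is free over $E$, and it is a ring of $\Omega$-valued functions on $\Hom(A,\T)$. The function $\delta$ is nonzero exactly on
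$$Z=\{\phi:A\to\T\ :\ \ker\phi\subset pA\}.$$
We define
$$\Rb=R|_Z=R/\{h:\delta h=0\}.$$
This is the ring obtained by dividing the relations of $R$ by $\delta$ as often as possible. The main point is that these divisions create no defect.

\begin{thm}\label{freethm} If $G$ is balanced, then $\Rb$ is a free $E$-module.\end{thm}

We derive this from a result that holds for subgroups of $\T$ of arbitrary shape. Let $D=D_N$ and $L\le\T[p^N]$. Then
$$\O=D[w_1,\ldots,w_r]/(f_L(w_1),\ldots,f_L(w_r))$$
is a ring of $D$-valued functions on $L^r=\Hom(\Z_p^r,L)$. Let $U_i$ be the set of $\psi\in L^r$ with $|\im\psi|\le p^i$.

\begin{thm}\label{sizethm} The following $D$-modules are free.
\begin{enumerate}
\item[a.] The rings $\O|_{U_i}$ and $\O|_{L^r\smallsetminus U_i}$.
\item[b.] The $D$-algebra $B_i(L)$ of functions on $\{\Lambda\le L:|\Lambda|=p^i\}$ generated by the coefficients of $f_\Lambda$.
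\end{enumerate}\end{thm}

For $L=\T[p^i]$, part b follows from Strickland's flatness theorem for the scheme of subgroups \cite{St}. We need it for smaller $L$.

We will repeatedly use the fact that a finite free module $P$ over a regular local ring satisfies
\begin{equation}\label{hart}P=\bigcap_{\operatorname{ht}\q=1}P_\q.\end{equation}
So a torsion-free module containing $P$, and equal to $P$ at every prime of height one, is $P$.

\section{Proof of Theorems \ref{main} and \ref{struc}}\label{mainsec}
In this section we assume Theorem \ref{freethm}. The ring $R$ acts on $M_G$, with $x_a$ lowering the $a$th index of $z_I$. Sending $z_I$ to $\prod x_a^{-i_a-1}$ identifies $M_G$ with the local cohomology module
$$H^n_{(x)}(R)=\varinjlim_m R/(x_1^m,\ldots,x_n^m).$$

The leading form of $\delta$ is a product of $d$ linear forms, each nonzero mod $p$. Multiplication by it is therefore split injective on the $E$-module of forms of each degree. By transposing, $\delta$ maps $M^{(j+d)}$ onto $M^{(j)}$. In particular $\delta M_G=M_G$, so any $h$ with $\delta h=0$ acts trivially on $M_G$. Hence $M_G=H^n_{(x)}(\Rb)$.

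By F1, the minimal primes of $\Rb$ correspond to the subgroups $\ker\phi\le pA$, and there are $\sigma(G)$ of these. The quotient by each is regular of dimension $n$, with maximal ideal $(x)$. Since $\Rb$ is reduced, $x_1,\ldots,x_n$ is a system of parameters of multiplicity $\sigma(G)$.

Consider the span of the $z_I$ with all $i_a<m$. It is a quotient of $\Rb/(x_1^m,\ldots,x_n^m)$. Filter it by $|I|$, and apply the monomials $x^I$ with $|I|=j$ to the $j$th stage. This shows that its length is at least $m^n$ times that of $E\tau$. By Lech's formula \cite[Theorem 14.12]{Ma}, the length of $\Rb/(x_1^m,\ldots,x_n^m)$ is asymptotic to $m^n\sigma(G)$. This proves the upper bound in Theorem \ref{main}.

Now let $G$ be balanced. By Theorem \ref{freethm}, $\Rb$ is Cohen--Macaulay, so $x_1,\ldots,x_n$ is a regular sequence in it. The maps in the direct system for $H^n_{(x)}(\Rb)$ are then injective. Thus
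\begin{equation}\label{ident}E/J_G\cong E\tau\cong\Rb/(x),\end{equation}
and the length of this ring is the multiplicity $\sigma(G)$. This proves Theorem \ref{main}.

Let $u\in J_G$. By (\ref{ident}), there is $h\in(x)$ with $(u-h)\delta=0$ in $R$. So $u\delta\in(x)^{d+1}$, and $uz_I=hz_I\in M^{(|I|-1)}$ for every $I$. Conversely, $\tau\in\delta M^{(d)}$ and $(x)^{d+1}M^{(d)}=0$, so $u\delta\in(x)^{d+1}$ implies $u\tau=0$. Finally, if $\sum_{|I|=j}u_Iz_I\in M^{(j-1)}$, then applying $x^I$ gives $u_I\tau=0$. This proves Theorem \ref{struc}.

\section{Proof of Theorem \ref{sizethm}}\label{sizesec}
We divide $L^r$ into cells and put $\O$ in block triangular form with respect to them. We then show that the blocks can be reordered according to $|\im\psi|$.

\step0 {\it The cells.} Fix distinct real numbers $\eps_1,\ldots,\eps_r$ in $(0,1)$. For $\psi=(t_1,\ldots,t_r)$, choose pivots $a_1,\ldots,a_r$ as follows. Let $Q_k$ be the subgroup generated by $t_{a_1},\ldots,t_{a_k}$, with $Q_0=0$. Let $a_k$ be the index not yet chosen for which $o(t_a\bmod Q_{k-1})+\eps_a$ is largest. Write this largest value as
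$$\rho_k=\lambda_k+\eps_{a_k},\qquad\lambda_k\in\Z.$$
Then $\rho_1>\cdots>\rho_r$, the number $\rho_k$ determines $\lambda_k$ and $a_k$, and $|\im\psi|=p^{\sum\lambda_k}$. A {\it cell} is a level set of $(\rho_1,\ldots,\rho_r)$. We order the cells lexicographically. Each $U_i$ is a union of cells.

\step1 {\it Triangular form.} We claim that for each cell $C$, the elements of $\O$ that vanish on all earlier cells restrict on $C$ to a free $D$-module $P_C$.

Fix $\rho_1,\ldots,\rho_k$, an index $b$ other than $a_1,\ldots,a_k$, and an integer $m$ with $m+\eps_b<\rho_k$. (There is no restriction on $m$ if $k=0$.) Let $\kappa_j=1$ if $\eps_b>\eps_{a_j}$, and $\kappa_j=0$ otherwise. Let $L_b(k,m)$ be the set of $t\in L$ such that
$$o(t\bmod Q_{j-1})\le\lambda_j-\kappa_j\ \text{ for }1\le j\le k,\qquad o(t\bmod Q_k)\le m.$$
It is empty if $m<0$. If $m\ge0$, it is a subgroup, and its elements are uniquely of the form
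\begin{equation}\label{nf}z+\sum_{j=1}^kn_jp^{\kappa_j}t_{a_j},\qquad z\in L[p^m],\quad0\le n_j<p^{\lambda_j-\kappa_j-m}.\end{equation}
Indeed, $z$ lies in the subgroup because $m\le\lambda_j-\kappa_j$. The element $p^{\kappa_j}t_{a_j}$ lies in it because $\eps_b-\kappa_j<\eps_{a_j}$ and $t_{a_j}$ was not chosen before stage $j$. Conversely, let $t\in L_b(k,m)$, and write $p^mt\equiv\nu t_{a_k}$ mod $Q_{k-1}$ with $0\le\nu<p^{\lambda_k}$. The condition for $j=k$ says that $\nu=p^{m+\kappa_k}n_k$ for an integer $n_k$. After subtracting $n_kp^{\kappa_k}t_{a_k}$, we have $p^mt\in Q_{k-1}$, and we continue in the same way. Each $n_j$ is determined as we go.

The index set in (\ref{nf}) depends only on $\rho_1,\ldots,\rho_k$, $b$, and $m$. Therefore
$$g_{b,m}=f_{L_b(k,m)}(w_b)$$
is a monic polynomial in $w_b$ whose coefficients are fixed power series over $D$ in $w_{a_1},\ldots,w_{a_k}$. It is divisible by $g_{b,m-1}$, since the remainder vanishes at every point.

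Now consider the set of $\psi$ with the given $\rho_1,\ldots,\rho_k$ and with $\rho_{k+1}<\gamma$, where $\gamma\le\rho_k$. It is described one coordinate at a time. Each pivot $t_{a_j}$, $j\le k$, ranges over $L_{a_j}(j-1,\lambda_j)\smallsetminus L_{a_j}(j-1,\lambda_j-1)$. Each other $t_b$ ranges over $L_b(k,m)$, with $m$ largest such that $m+\eps_b<\gamma$. So the restriction of $\O$ to this set is obtained from $D$ by adjoining variables in turn, each subject to one monic polynomial. It is therefore free. The same applies when $k=r$, which is the case of a cell.

When $\gamma$ increases past $m+\eps_b$, the only change is that $g_{b,m-1}$ is replaced by $g_{b,m}$. The new points are those with $\rho_{k+1}=m+\eps_b$. The functions vanishing on the old points are the multiples of $g_{b,m-1}$, and $g_{b,m-1}$ is nonzero at every new point. By induction on $k$, we get $P_C=h_C\,\O|_C$, where $h_C$ is a product of such polynomials and is nowhere zero on $C$. This proves the claim.

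\step2 {\it An invariant description of the cells.} Give $\Q_p^r$ the norm $\|\xi\|=\max_a|\xi_a|_p\,p^{\eps_a}$, and give its exterior powers the induced norms. Let $X_\psi\supset\Z_p^r$ be the lattice dual to $\ker\psi$. The $a$th coordinates of its elements form $p^{-o(t_a)}\Z_p$. Its elements with $a$th coordinate $0$ form the corresponding lattice for $(t_b\bmod t_a)_{b\ne a}$.

It follows that $X_\psi$ has a basis $\xi^1,\ldots,\xi^r$ such that $\xi^k$ vanishes in coordinates $a_1,\ldots,a_{k-1}$ and has norm $p^{\rho_k}$, attained in coordinate $a_k$. This basis is orthogonal, and the vectors $p^{\lambda_k}\xi^k$ form a basis of $\Z_p^r$. Hence
\begin{equation}\label{wedge}\rho_1+\cdots+\rho_k=\log_p\max\{\|\omega\|:\omega\in\textstyle\bigwedge^kX_\psi\}.\end{equation}

\step3 {\it Localization at a prime of height one.} Let $\q\subset D$ have height one, and let $\ell=\{t\in L:x(t)\in\q\}$. If $p\notin\q$, then $\ell=0$. If $p\in\q$, then $\q\cap E=(p)$, and $F$ has height one modulo $\q$. In that case exactly $p^j$ points of $\T[p^j]$ have coordinate in $\q$, for each $j\le N$. So $\ell$ is always cyclic.

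The ring $\O_\q$ is the product of its restrictions to the cosets of $\Hom(\Z_p^r,\ell)$. Fix one coset $\Xi$, consisting of the lifts of some $\bar\psi:\Z_p^r\to L/\ell$. Apply Steps 0 and 2 to $\bar\psi$, obtaining $\bar\rho_k$, $\bar\lambda_k$, and $\xi^k$. Let $\eta_1,\ldots,\eta_r$ be the basis of $\Z_p^r$ dual to the $p^{\bar\lambda_k}\xi^k$. Then $\ker\bar\psi$ has basis $p^{\bar\lambda_k}\eta_k$.

For $\psi\in\Xi$, put $s_k=p^{\bar\lambda_k}\psi(\eta_k)\in\ell$. Embed $\ell$ in $\Q_p/\Z_p$ and lift each $s_k$ to $\Q_p$. Then $X_\psi$ is spanned by the $\xi^k$ and $\sum s_k\xi^k$. By (\ref{wedge}),
\begin{equation}\label{mono}\rho_1+\cdots+\rho_k=\max_{|I|=k}\Bigl(\,\sum_{j\in I}\bar\rho_j+\max_{j\in I}o(s_j)\Bigr).\end{equation}

Use the $\psi(\eta_k)$ as coordinates. This is allowed, since $GL_r(\Z_p)$ acts on $\O$ through the formal group law. Now $\Xi$ is a product of $r$ cosets of $\ell$. Totally order the $k$th coset so that $o(s_k)$ is nondecreasing, and give $\Xi$ the product partial order. By (\ref{mono}), each $U_i$ meets $\Xi$ in a downward-closed set. So does each union of an initial segment of the cells.

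The ring $\O_\q|_\Xi$ has the Newton basis
$$\beta_\psi=\prod_{k=1}^r\ \prod_{t<\psi(\eta_k)}(w_k-x(t)),\qquad\psi\in\Xi.$$
The function $\beta_\psi$ is nonzero exactly at the points $\psi'\ge\psi$. So the ideal of a downward-closed set $U$ is spanned by the $\beta_\psi$ with $\psi\notin U$. Consequently $(P_C)_\q$ is spanned by the $\beta_\psi$ with $\psi\in C$, as $\Xi$ varies. These functions vanish on all cells before $C$. If $C\not\subset U_i$, they also vanish on $U_i$.

\step4 {\it Proof of part a.} For each cell $C\subset U_i$, lift a basis of $P_C$ to elements of $\O$ vanishing on all earlier cells. By triangularity, the restrictions of these elements to $U_i$ are a basis of a free submodule $P\subset\O|_{U_i}$. By Step 3, these elements, together with elements vanishing on $U_i$, span $\O_\q$. So $P_\q=(\O|_{U_i})_\q$ for every $\q$ of height one, and $P=\O|_{U_i}$ by (\ref{hart}).

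Since $\O$ is a tensor product of monogenic algebras, $\Hom_D(\O,D)\cong\O$ as $\O$-modules. Under this isomorphism, $\Hom_D(\O|_{U_i},D)$ is the ideal of functions vanishing outside $U_i$. That ideal is thus a direct summand over $D$, and the quotient $\O|_{L^r\smallsetminus U_i}$ is free.

\step5 {\it Proof of part b.} Take $r=p^i$. We show that $B_i(L)$ is a retract of $\O|_{U_i}$. For $h\in\O|_{U_i}$ and $|\Lambda|=p^i$, put
$$\pi(h)(\Lambda)=\sum_{(t_1,\ldots,t_r)\in\Lambda^r}\frac{h(t_1,\ldots,t_r)}{\prod_af_\Lambda'(x(t_a))}.$$
By Lagrange interpolation, this is the coefficient of $\prod w_a^{r-1}$ in the remainder of $h$ on division by the $f_\Lambda(w_a)$. So $\pi(h)\in B_i(L)$.

Let $V=\prod_{a<b}(w_b-w_a)\cdot\prod_aw_a^{a-1}$. If $\psi\in U_i$ and $V(\psi)\ne0$, then $t_1,\ldots,t_r$ is a list of all the elements of $\im\psi$. In that case $f_{\im\psi}(y)=\prod_a(y-w_a)$. For $u\in B_i(L)$, the function $\iota(u)(\psi)=V(\psi)u(\im\psi)$, taken to be $0$ where $V$ vanishes, therefore lies in $\O|_{U_i}$. Summing over the orderings of $\Lambda$ and using the Vandermonde determinant gives $\pi\iota(u)=\pm u$. This completes the proof.

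\section{Proof of Theorem \ref{freethm}}\label{freesec}
We filter $\Rb$ by the order of $\ker\phi$. The difficulty is to produce one function at each stage, corresponding to a new leading entry in Davis's reduction. We find these functions after passing to a much larger group.

\step0 {\it Enlarging the group.} Let $|pA|=p^m$, and choose $N>2m$. Let $\At=(\Z/p^N)^n$ with basis $\chi_1,\ldots,\chi_n$. Embed $A$ as the subgroup generated by the $p^{N-e_a}\chi_a$. Let $\Rt$ be the ring $R$ for $\At$. It is free over $R$ by the Weierstrass preparation theorem.

A homomorphism $\phi:\At\to\T$ restricts to an element of $Z$ if and only if $\ker\phi\subset pA$. To see the nontrivial direction, suppose that $\ker\phi\cap A\subset pA$, and that $\chi\in\ker\phi$ is not in $A$. Replacing $\chi$ by a multiple, we may assume $p\chi\in A$. Then $p\chi\in pA$, so $\chi\in A+\At[p]=A$, a contradiction.

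Let $\Zt$ be the set of these $\phi$. Then $\Rt|_\Zt=\Rt\otimes_R\Rb$ is a sum of copies of $\Rb$. So it suffices to prove that $\Rt|_\Zt$ is free over $E$.

For $0\le i\le m$, let $H_i$ be the set of $\phi:\At\to\T$ with $|\ker\phi|=p^i$, and let $\Zt_i=H_i\cap\Zt$. The subscripts $<i$ and $\le i$ denote unions. Put $D=D_N$ and $\O=D\otimes_E\Rt$. This is the ring of Theorem \ref{sizethm} for $L=\T[p^N]$ and $r=n$. For any set $U$ defined by a condition on $\ker\phi$, we have $\O|_U=D\otimes_E\Rt|_U$. So we may prove freeness over either $D$ or $E$.

\step1 {\it The rings $\Rt|_{H_i}$ and $\Rt|_{\Zt_i}$ are free.} Let $L$ be $\At[p^m]$ in the first case and $pA$ in the second. In both cases $L\le p^m\At$. Choose an isomorphism $\phi':p^m\At\to\T[p^{N-m}]$, and let $B=B_i(\phi'L)$, formed over $D_{N-m}$. By Theorem \ref{sizethm}(b), $B$ is a Cohen--Macaulay local ring of dimension $n$.

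The polynomial $f_{\phi'\Lambda}(y)\in B[y]$ defines a subgroup scheme $W\subset F[p^m]$ over $B$, since this is true at each $\Lambda$. By F2 we have $j:E\to B$ and isogenies
$$\alpha:F\to j_*F,\qquad\beta:j_*F\to F,$$
with $\ker\alpha=W$ and with both composites equal to $[p^m]$. Let
$$S=B[[y_1,\ldots,y_n]]/\bigl(\beta(y_a)-x(\phi'(p^m\chi_a)):1\le a\le n\bigr).$$
This is finite and free over $B$, so it is Cohen--Macaulay of dimension $n$. The assignment $\chi_a\mapsto y_a$ defines $\phi:\At\to(j_*F)(S)$ with
\begin{equation}\label{phis}\beta\phi(\chi)=\phi'(p^m\chi),\qquad\phi(p^m\chi)=\alpha\phi'(p^m\chi).\end{equation}
Thus $j$ extends to a homomorphism $\Rt\to S$.

This homomorphism is onto. To see this, reduce $S$ modulo the image of the maximal ideal of $\Rt$. There $\phi=0$, so $\phi'=0$, and the maximal ideal of $D_{N-m}$ vanishes by F1. Both formal groups are now $\Gamma$, so $\alpha=y^{p^i}$ by F2. The nonleading coefficients of $f_{\phi'\Lambda}$ therefore vanish too. The quotient is $\F_p$, and surjectivity follows because the rings are complete.

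So $S$, as an $E$-module through $j$, is finite and Cohen--Macaulay of dimension $n$, hence free. It is therefore the restriction of $\Rt$ to the set of its $\Omega$-points. Such a point lies over a minimal prime of $B$, that is, over a subgroup $\Lambda\le L$ of order $p^i$. Every such $\Lambda$ occurs, since $S$ is faithfully flat over $B$. At this point, the first formula of (\ref{phis}) gives $\ker\phi\subset\At[p^m]\subset p^m\At$, and then the second gives $\ker\phi=\Lambda$. By the transitivity in F1, the set of points is $H_i$ or $\Zt_i$, respectively. This proves the claim.

In the first case, we define
$$\theta=\alpha'(0)\in\Rt|_{H_i}.$$
We have $\theta\beta'(0)=p^m$. At the point $\phi$, the kernel of $\beta$ is $\phi(\At[p^m])$.

\step2 {\it The sets $H_i$ near a prime of height one.} Let $\q\subset D$ be a prime of height one containing $p$. As in Section \ref{sizesec}, the points of $\T[p^N]$ with coordinate in $\q$ form a cyclic group $\ell$, now of order $p^N$. Let $\Xi$ be a coset of $\Hom(\At,\ell)$ containing a point $\phi_0\in H_i$. Let $K=\phi^{-1}(\ell)$, which is the same for all $\phi\in\Xi$.

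Since $\T[p^N]/\ell$ has rank $n-1$, the group $K$ contains an element $\chi$ of order $p^N$. Since $K/\ker\phi_0$ is cyclic and $\ker\phi_0\subset p\At$, we have $K=\langle\chi\rangle+\ker\phi_0$. Choose a decomposition $\At=\langle\chi\rangle\oplus\At'$. Then $K=\langle\chi\rangle\oplus K'$, where $K'$ is the projection of $\ker\phi_0$ to $\At'$. Write $|K'|=p^{i-s}$, so that $0\le s\le i$.

A point of $\Xi$ is a pair $(t,\psi)$, where $t=\phi(\chi)\in\ell$ and $\psi=\phi|_{\At'}$, and $\Xi$ is a product. Correspondingly, $\O_\q|_\Xi=\O'[w]/(f_\ell(w))$, where $w=x(t)$ and $\O'$ is a ring of functions of $\psi$. We have $|\ker\phi|=|K|/|\phi(K)|$, and $\phi(K)$ is the larger of $\langle t\rangle$ and $\psi(K')$. Since $|\psi(K')|\le p^m<p^{N-m}$, it follows that
$$H_i\cap\Xi=\{o(t)=N-s\},\qquad H_{<i}\cap\Xi=\{o(t)>N-s\}.$$
The ideal of $H_{<i}$ in $\O_\q|_\Xi$ is thus generated by the monic polynomial
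$$g(w)=f_\ell(w)/f_{\ell[p^{N-s}]}(w).$$

We claim that $g$ and $\theta$ are both unit multiples of $p^s$ in $\O_\q|_{H_i\cap\Xi}$. An element of this ring is a unit if all its values are units of $D_\q$.

First, the factors $w-x(t')$ with $t'\notin\ell$ are units. So $g$ is a unit multiple of the power series $[p^N](w)/[p^{N-s}](w)$. This series equals $p^s$ wherever $[p^{N-s}](w)=0$.

Second, at every point of $H_i\cap\Xi$ we have
$$\ker\beta\cap\ell=\phi(K[p^m])=\langle p^{N-m}t\rangle+\psi(K')=\ell[p^{m-s}],$$
because $|K'|\le p^{m-s}$. So the Weierstrass polynomial of $\beta$ is $f_{\ell[p^{m-s}]}$ times a polynomial whose constant term is a unit. Hence $\beta'(0)$ is a unit multiple of $f'_{\ell[p^{m-s}]}(0)$, and so of $p^{m-s}$. The claim for $\theta$ follows.

\step3 {\it The leading entries.} Let $\mathfrak a\subset\O|_{H_i}$ be the kernel of $\O|_{H_{\le i}}\to\O|_{H_{<i}}$. Both rings are free by Theorem \ref{sizethm}(a), so $\mathfrak a$ is free. The ideal $\theta\,\O|_{H_i}$ is free by Step 1.

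These two ideals agree at the height-one primes containing $p$, by Step 2. At the other height-one primes both are the unit ideal, since the cosets $\Xi$ are single points and $\theta$ divides $p^m$. By (\ref{hart}) they are equal. So there is an element $\Theta_i\in\O$ that vanishes on $H_{<i}$ and equals $\theta$ on $H_i$.

\step4 {\it Restriction to $\Zt$.} Let $\mathfrak b\subset\O|_{\Zt_i}$ be the kernel of $\O|_{\Zt_{\le i}}\to\O|_{\Zt_{<i}}$. Because of $\Theta_i$, it contains $\theta\,\O|_{\Zt_i}$, which is free by Step 1. We show that the two are equal. Theorem \ref{freethm} then follows by induction on $i$.

By (\ref{hart}), we may work in a coset $\Xi$ as in Step 2, now with $\phi_0\in\Zt_i$. Here, and only here, we use that $G$ is balanced. We claim that $\At'$ can be chosen so that
\begin{equation}\label{split}pA=\langle p^{N-k}\chi\rangle\oplus(pA\cap\At')\quad\text{for some }k.\end{equation}
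This is clear if $pA=0$. Otherwise $\At[p^{c-1}]\le pA\le\At[p^c]$ for some $c\ge1$. So $pA$ corresponds to a subspace $Y$ of $\At[p^c]/\At[p^{c-1}]\cong\At/p\At$. If the image of $\chi$ lies in $Y$, any $\At'$ will do. If not, choose $\At'$ so that its image contains $Y$.

With this choice, $K'\subset pA$. So $\ker\phi\subset pA$ if and only if the projection of $\ker\phi$ to $\langle\chi\rangle$ lies in $\langle p^{N-k}\chi\rangle$. That projection is $\{\nu\chi:\nu t\in\psi(K')\}$. If $o(t)=N-s'$ with $s'\le s$, the condition becomes
$$s'\le k\quad\text{and}\quad p^{k-s'}\psi(K')=0.$$
This condition is preserved when $s'$ decreases. Hence, if $(t,\psi)\in\Zt_i$, then $(t',\psi)\in\Zt_{<i}$ for every root $x(t')$ of $g$.

Let $h\in\O_\q|_\Xi$ vanish on $\Zt_{<i}$, and divide it by $g(w)$. For each $\psi$ occurring in $\Zt_i$, the remainder is a polynomial in $w$ of degree less than $\deg g$ that vanishes at all the roots of $g$. So the remainder vanishes on $\Zt_i\cap\Xi$. There $h$ is a multiple of $g$, and hence of $\theta$ by Step 2. This completes the proof.

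\section{Proof of Corollary \ref{BPcor}}\label{BPsec}
We use two results of Landweber \cite{La}. The functor $E\otimes_{BP_*}-$ is exact on $BP_*BP$-comodules. Every finitely presented comodule has a finite filtration whose quotients are suspensions of modules $BP_*/I_k$.

The class $\tau\in T_G$ is primitive, so its annihilator $J\subset BP_*$ is an invariant ideal. By exactness, $JE=J_G$. Let $J'$ be generated by the elements of $J$ up to some grading. Then $J'$ is invariant and finitely generated, and $J'E=J_G$ once that grading is large.

Both $E\otimes BP_*/I_k$ and the localization of $BP_*/I_k$ at $I_n$ have infinite length if $k<n$, length $1$ if $k=n$, and length $0$ if $k>n$. By Theorem \ref{main}, the localization of $BP_*/J'$ at $I_n$ therefore has length $\sigma(G)$ for all large $J'$. The same is then true of $BP_*/J$.

It remains to show that $T_G\to BP_*(BG)$ is injective if $n<2p$. The smash product of the $B\Z/p^{e_a}$ is a stable summand of $BG$. Each $BP\wedge B\Z/p^e$ is the cofiber of a map of free $BP$-modules realizing the free resolution (\ref{reln}). Since $c_j=0$ unless $p-1$ divides $j$, this cofiber is a wedge of $p-1$ cofibers, one for each residue of $i$ mod $p-1$.

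Form the smash product of these cofibers over $BP$, which is possible by \cite{BM}. We obtain a spectral sequence whose $E^1$-term is the tensor product of the $n$ resolutions, and whose edge map is the map in question. In each wedge summand, all internal gradings are congruent mod $2p-2$. So a nonzero $d^r$ with $r\ge2$ has $r\ge2p-1$. The $E^2$-term lies in filtrations $0$ through $n-1$, because the top differential of the tensor product is injective. If $n<2p$, the spectral sequence therefore collapses at $E^2$, and the edge map is injective.

\end{document}
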